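# Weights and Lifetimes of Self-Organized Short-Term Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a pulse-driven elastic lattice stores during its transient, at finite spring constant $k$ and in any dimension. The local curvatures follow the solution of a linear diffusion equation passed through an explicit staircase. As a result, their histogram reproduces the histogram of the applied pulses, with peaks of width $O(k)$ and weights correct to $O(\sqrt k)$. We locate the times at which these memories appear and disappear. We also show that the largest deviation from linear diffusion can grow logarithmically with system size, although simulations had found it to stay below one.

---

Elastically coupled particles driven by a repeating sequence of pulses can record the sizes of the pulses and later lose them. Coppersmith *et al.* [1] discovered this behavior and explained it heuristically. Povinelli *et al.* [2] analyzed it for a chain of fixed length in the limit of vanishing spring constant. Here we treat large systems at finite spring constant, and identify which memory each particle holds.

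We prove: (1) On any graph, an inequality with size-independent constants ties the nonlinear state to a quantized solution of the linear equation. (2) In the memory regime, each of $M$ pulses is stored with weight $1/M$, up to $O(\sqrt k)$, whatever the spacing of the pulse values. (3) The lifetime grows as the square of the linear size $L$ for long-wave initial data, but is independent of $L$ for independent random positions in a large system. (4) The $\log L$ bound of Refs. [1,2] on the error of linearization cannot be improved.

The particles occupy the $N$ sites of a connected graph with at most $z$ neighbors per site. With $(\Delta f)_j=\sum_{i\,(nn)}(f_i-f_j)$, the map of Ref. [1] is

$$x_j(\tau+1)=x_j(\tau)+{\rm int}[c_j(\tau)+1-A_\tau],\qquad c=k\Delta x. \tag{1}$$

Here ${\rm int}$ is the floor function, and $A_\tau$ cycles through $A_1,\dots,A_M$. We assume $zk\le1/4$ throughout. The *memory values* are the numbers $A_m+{\rm integer}$. Since $\Delta$ annihilates constants, the curvatures obey

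$$c(\tau+1)=c(\tau)+k\Delta w(\tau),\qquad w=c+\varepsilon,\qquad \varepsilon_j=\tfrac12-{\rm frac}(c_j-A_\tau). \tag{2}$$

Dropping $\varepsilon$ gives the linear solution $\tilde c(\tau)=P^\tau c(0)$, where $P=1+k\Delta$.

Averaging $w$ over the pulses gives a staircase $\Phi$, with inverse $Q$:

$$\Phi(y)=\frac1M\sum_{m=1}^M\Big({\rm int}[y-A_m]+A_m+\tfrac12\Big),\qquad Q(u)=\min\{y:\Phi(y)\ge u\}.$$

Every value of $Q$ is a memory value, and $p(u)=Q(u)-u$ has period one. Each pulse contributes a step of height $1/M$ to $\Phi$. Thus, if $u$ is uniform modulo one, ${\rm frac}\,Q(u)$ has the distribution $\nu$ that gives weight $1/M$ to each ${\rm frac}(A_m)$.

The physical picture is that the mean velocity follows the linear solution, which forces $c\approx Q(\tilde c)$. We measure departures from this relation by

$$F(c,u)=\int_{Q(u)}^c[\Phi(y)-u]\,dy\ \ge0 .$$

Let $(f,g)=N^{-1}\sum_j\bar f_jg_j$. The eigenvalues $\mu$ of $-k\Delta$ lie in $[0,2zk]$, and $\mu_1$ is the smallest positive one. For a window $T_0\le\tau<T_0+T$, let $\langle\cdot\rangle$ be the average over its sites and times, and $\Pr$ the corresponding fraction. Cut the window into consecutive blocks $b$, with starting times $\tau_b$ and lengths $W_b$ divisible by $M$. Define

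$$\kappa=\frac{\min(T_0,1/\mu_1)}{T},\qquad \eta=\Big\langle\min\big(1,\ \max_{\tau\in b}\tilde c_j-\min_{\tau\in b}\tilde c_j\big)\Big\rangle,$$

$$\Gamma[f]^2=\sum_b\frac{W_b}{T}(f_b,S_bf_b),\qquad f_b=f(\tilde c(\tau_b)),\qquad S_b=\frac1{W_b}\sum_{i<W_b}P^i .$$

These quantities involve only the linear problem. The number $\eta$ is small when $\tilde c$ hardly moves during a block. For periodic $f$ of zero mean, $\Gamma[f]$ is small when $\tilde c$ is well spread modulo one within a diffusion length.

**Theorem 1.** *For every initial condition, and every window with $\kappa\le1$,*

$$\langle F(c,\tilde c)\rangle\le4Mzk+\kappa+2\eta+2\Gamma[p]. \tag{3}$$

**Corollary.** *Take a sequence of systems and windows with fixed pulses, along which $\kappa$, $\eta$ and $\Gamma[e^{2\pi inu}]$ tend to zero for every integer $n\ge1$. Then the distribution of ${\rm frac}\,Q(\tilde c)$ tends to $\nu$, and for every fixed $\delta>0$,*

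$$\Pr\big(|c-Q(\tilde c)|>\delta\big)\le6M\sqrt{zk/\delta}+o(1),\qquad \langle|c-Q(\tilde c)|\rangle\le6\sqrt{Mzk}+o(1). \tag{4}$$

The spring constant may be held fixed in this limit. Taking $\delta=Kk$ shows that all but a fraction $6M\sqrt{z/K}+o(1)$ of the curvatures lie within $Kk$ of the predicted memory value.

*Proof of Theorem 1.* Put $v=c-\tilde c$ and $r=w-\tilde c=v+\varepsilon$. Then $v(0)=0$, $v$ has zero spatial mean, and

$$v(\tau+1)=v(\tau)+k\Delta r(\tau)=Pv(\tau)+k\Delta\varepsilon(\tau). \tag{5}$$

Expand in real orthonormal eigenvectors of $\Delta$, and let $\mathcal E[f]=\sum_{\mu>0}f_\mu^2/\mu$. The proof has three steps.

First we bound $\langle vr\rangle$. By convexity, each mode obeys $v_\mu(\tau+1)^2\le(1-\mu)v_\mu^2+\mu\varepsilon_\mu^2$. Since $|\varepsilon_j|\le1/2$, the increment of $\mathcal E[v]$ in one step is at most $\frac14-\|v\|^2$. Together with $\|v\|^2\ge\mu_1\mathcal E[v]$, this gives

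$$\mathcal E[v(\tau)]\le\tfrac14\min(\tau,1/\mu_1),\qquad\langle v^2\rangle\le\tfrac14(1+\kappa),\qquad\langle r^2\rangle\le\tfrac32 . \tag{6}$$

The same increment equals $-2(v,r)+\sum_\mu\mu r_\mu^2$. Summing over the window,

$$\langle vr\rangle\le\kappa/8+\tfrac32zk. \tag{7}$$

Second, we show that $r$ is nearly uncorrelated with $p_b=p(\tilde c(\tau_b))$. Fix a mode with $\mu>0$ and drop its index. Write $v_b=v(\tau_b)$, $\rho_b=(1-\mu)^{W_b}$ and $Y_b=\sum_{\tau\in b}r(\tau)$. Iterating (5) and applying the Cauchy–Schwarz inequality gives

$$v_{b+1}=\rho_bv_b+g_b,\qquad g_b^2\le(1-\rho_b)\,\mu\sum_{\tau\in b}\varepsilon^2 .$$

Convexity gives $v_{b+1}^2\le\rho_bv_b^2+g_b^2/(1-\rho_b)$, and hence

$$\sum_b(1-\rho_b)v_b^2\le v(T_0)^2+\mu\sum_\tau\varepsilon^2 .$$

The eigenvalue of $S_b$ on this mode is $s_b=(1-\rho_b)/(\mu W_b)$. By (5), $\mu Y_b=(1-\rho_b)v_b-g_b$. Therefore

$$\sum_b\frac{Y_b^2}{W_bs_b}\le\frac2\mu\sum_b\Big[(1-\rho_b)v_b^2+\frac{g_b^2}{1-\rho_b}\Big]\le\frac{2v(T_0)^2}{\mu}+4\sum_\tau\varepsilon^2 .$$

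For the zero mode, $r=\varepsilon$ and $s_b=1$, so the left side is at most $\sum_\tau\varepsilon^2$. By (6), the sum over all modes is at most $T(1+\kappa/2)$. Applying Cauchy–Schwarz over modes and blocks now yields

$$|\langle rp_b\rangle|\le(1+\kappa/2)^{1/2}\,\Gamma[p]\le2\Gamma[p]. \tag{8}$$

Third, we use the monotonicity of the floor function. Let

$$V_A(y)=\tfrac12{\rm frac}(y-A)\,[1-{\rm frac}(y-A)],\qquad V=\frac1M\sum_mV_{A_m},\qquad U(u)=\min_y\big[\tfrac12y^2+V(u+y)\big].$$

The function $y^2/2+V(y)$ is convex with right derivative $\Phi$. So the minimum defining $U$ is attained at $y=p(u)$, and

$$F(c,u)=\tfrac12(c-u)^2+V(c)-U(u). \tag{9}$$

Each of $V_A$, $V$ and $U$ has Lipschitz constant $1/2$ and values in $[0,1/8]$. A shift $y$ of the argument thus changes it by at most $\frac12\min(1,|y|)$.

The convex function $y^2/2+V_{A_\tau}(y)$ has right derivative $w$ at $y=c$. Its tangent inequality, evaluated at $y=\tilde c+p_b$, rearranges to

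$$\tfrac12v^2+V_{A_\tau}(c)-\big[\tfrac12p_b^2+V_{A_\tau}(\tilde c+p_b)\big]\le r\,(v-p_b). \tag{10}$$

In the bracket, replace $\tilde c(\tau)$ by $\tilde c(\tau_b)$. Its average over the block then becomes $U(\tilde c(\tau_b))$. Making this replacement and undoing it shows that the bracket has average at most $\langle U(\tilde c)\rangle+\eta$.

Next cut each block into cycles of $M$ steps. The averages $\langle V_{A_\tau}(c)\rangle$ and $\langle V(c)\rangle$ coincide if $c$ is frozen at the start of each cycle. By (5) and (6), their actual difference is at most

$$\eta+Mk\langle|\Delta r|\rangle\le\eta+\tfrac52Mzk .$$

Averaging (10) and inserting (7)–(9) proves (3). ∎

*Proof of the Corollary.* The eigenvalues of $S_b$ lie in $(0,1]$, and $S_b$ fixes constants. Thus $\Gamma$ is a seminorm with $|\langle f_b\rangle|\le\Gamma[f]\le\langle|f_b|^2\rangle^{1/2}$. By Weyl's criterion, $\tilde c(\tau_b)$ becomes uniform modulo one. Since $\eta\to0$, so does $\tilde c(\tau)$. This proves the statement about $\nu$.

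The function $p$ is Riemann integrable. It has zero mean, because $U'=-p$ almost everywhere and $U$ is periodic. Approximating $p$ in mean square by trigonometric polynomials without constant term gives $\Gamma[p]\to0$. Hence $\langle F\rangle\le4Mzk+o(1)$.

For $h>0$, we have $\Phi(y)\ge u+h$ when $y\ge Q(u+h)$, and $\Phi(y)<u-h$ when $y<Q(u-h)$. It follows that

$$|c-Q(u)|\le F(c,u)/h+Q(u+h)-Q(u-h).$$

For uniform $u$, the difference $Q(u+h)-Q(u-h)$ has mean $2h$ and is nonzero with probability at most $2Mh$. The two quantities in (4) are therefore bounded, up to $o(1)$, by $4Mzk/(h\delta)+2Mh$ and $4Mzk/h+2h$. Optimizing over $h$ gives (4). If $k$ varies, do this along subsequences on which $zk$ converges. ∎

To see when memories are present, take the periodic $d$-dimensional lattice of side $L$, so that $z=2d$. We treat two kinds of initial data, each with a length $\ell$ and an amplitude $a$.

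*Long waves.* Here $c_j(0)=a_0f(j/L)$, where $f$ is a fixed real trigonometric polynomial of period one and mean zero that contains the mode $e^{2\pi iy_1}$. Set
$$\ell=L,\qquad a(\tau)=a_0(1-\mu_1)^\tau,\qquad \mu_1=4k\sin^2(\pi/L).$$

*Random positions.* Here the $x_j(0)$ are independent, with a common log-concave density of standard deviation $\sigma/k$. This includes the uniform distribution used in Fig. 1 of Ref. [1]. Set
$$\ell(\tau)=\sqrt{k\tau},\qquad a(\tau)=\sigma\,\ell^{-2-d/2}.$$

Call a sequence of windows *long* if $\ell(T_0)\to\infty$, $kT/\ell(T_0)^2\to\infty$, and $\ell\le L$ throughout. Such windows have $\kappa\to0$.

**Theorem 2.** *For either kind of data and fixed pulses, take long windows in which the following limits hold uniformly.*

*(i) If $a/\ell^2\to\infty$ and $ka/\ell^2\to0$, the distribution of ${\rm frac}(c)$ becomes uniform, so no memory is present.*

*(ii) If $a\to\infty$ and $a/\ell^2\to0$, all conclusions of the Corollary hold.*

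*For random positions, the convergence is in probability over the initial data.*

*Proof.* Let $\nabla$ be the forward difference along the first axis, and let $\xi=\max(1,\ell/a)$. Let $\mathbb E$ and $\mathbb P$ refer to a uniformly chosen site, and to the initial data when these are random. We need three estimates, uniformly in $\tau$:

$$\mathbb E|\nabla^2\tilde c|+\mathbb E|\Delta\tilde c|\le Ca/\ell^2,\qquad\mathbb E|\Delta^2\tilde c|\le Ca/\ell^4, \tag{11}$$

$$\lim_{h\to0}\limsup\ \mathbb P\big(|\Delta\tilde c|\le ha/\ell^2\big)=0, \tag{12}$$

$$\lim_{h\to0}\limsup\ \mathbb P\big({\rm dist}(n\nabla\tilde c,\mathbb Z)\le h/\xi\big)=0\quad\text{if }a/\ell^2\to0 . \tag{13}$$

The $\limsup$ is along the sequence, and $n\ge1$ is fixed.

For random positions, let $\lambda_q=4\sum_i\sin^2(q_i/2)$. We have $e^{-2\ell^2\lambda_q}\le(1-k\lambda_q)^\tau\le e^{-\ell^2\lambda_q}$. Comparison with an integral gives, for $s>0$ and $1\ll\ell\le L$,

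$$N^{-1}\sum_q\lambda_q^s(1-k\lambda_q)^{2\tau}\asymp\ell^{-2s-d}. \tag{14}$$

The upper bound also holds for $\ell>L$. Since $\tilde c=k\Delta P^\tau x(0)$, the centered variables $\nabla\tilde c$, $\Delta\tilde c$ and $\Delta^2\tilde c$ have standard deviations of exact orders $a/\ell$, $a/\ell^2$ and $a/\ell^4$. That of $\nabla^2\tilde c$ is no larger than that of $\Delta\tilde c$. This proves (11).

Linear combinations of independent log-concave variables are log-concave. A log-concave density is unimodal and bounded by the inverse of its standard deviation [3]. This gives (12). It also shows that the density of $n\nabla\tilde c$ modulo one is at most $1+C\ell/a\le C'\xi$, which gives (13).

For long waves, $\tilde c/a$ is a trigonometric polynomial in $j/L$, of fixed degree and with bounded coefficients. Its coefficient on $e^{2\pi iy_1}$ does not change with time. Estimate (11) follows. Write $\nabla\tilde c=(a/L)G(j/L)$ and $\Delta\tilde c=(a/L^2)H(j/L)$. Both $H$ and $\partial_1G$ range over a compact set of nonzero trigonometric polynomials. The sets on which they are small therefore have uniformly small measure, which proves (12).

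For (13), we may replace $j/L$ by a uniform continuous variable, since this changes $n\nabla\tilde c$ by $O(a/L^2)=o(1/\xi)$. Discard the small set where $|\partial_1G|<\sqrt h$. On each line along the first axis there remain boundedly many intervals. On each interval, $n(a/L)G$ is monotone, has slope at least $n(a/L)\sqrt h$ in modulus, and passes near at most $C(1+na/L)$ integers. The measure in question is thus at most $C\sqrt h\,(1+L/a)/\xi\le2C\sqrt h$.

To prove (ii), put $\omega=\ell^2/(a\xi^2)=\min(a,\ell^2/a)$, which tends to infinity. Choose the blocks successively, together with an integer $R$, so that at the start of each block

$$kW_b\sim\xi^2\omega^{2/3},\qquad R\sim\xi\omega^{1/6}.$$

Since $kW_b=o(\ell^2)$, both $a$ and $\ell$ change by a factor $1+o(1)$ within a block. An incomplete last block is a vanishing fraction of the window, and by (6) it can be discarded. By (11), the expectation of $\eta$ is $O(\omega^{-1/3})$.

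Let $\chi=e^{2\pi in\tilde c(\tau_b)}$, and let $\Pi$ average over $R$ consecutive translates along the first axis. The Fourier multipliers of $S_b$ and $1-\Pi$ are bounded by $\min(1,1/k\lambda_qW_b)$ and $R\sqrt{\lambda_q}$, respectively. Hence

$$\|S_b^{1/2}\chi\|\le\|\Pi\chi\|+R/\sqrt{kW_b},$$

and the last term tends to zero. On a segment of $R$ sites, $\tilde c$ is linear up to an error of mean size $O(R^2a/\ell^2)=o(1)$. For a linear phase, the geometric sum $\Pi\chi$ is bounded in modulus by $[2R\,{\rm dist}(n\nabla\tilde c,\mathbb Z)]^{-1}$. This tends to zero in probability by (13), because $R/\xi\to\infty$. As $|\Pi\chi|\le1$, we get $\Gamma[e^{2\pi inu}]\to0$ in mean square. The Corollary now applies, along almost surely convergent subsequences in the random case.

To prove (i), use blocks with $kW_b\sim(\ell^2/a)^{1/2}$, so that $kW_b\to0$ and $W_b\to\infty$. Within a block,

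$$c(\tau_b+t)=c(\tau_b)+tk\Delta\tilde c(\tau_b)+{\rm error}.$$

By (5), the error is at most $k\sum_{\tau\in b}|\Delta r|+k^2W_b\sum_{\tau\in b}|\Delta^2\tilde c|$. Its average tends to zero by (6) and (11). By (11) and (12), $k|\Delta\tilde c|\to0$ and $kW_b|\Delta\tilde c|\to\infty$ in probability. Summing the geometric series in $t$ gives $\langle e^{2\pi inc}\rangle\to0$ for every $n\ge1$. Weyl's criterion completes the proof. ∎

The memories are lost when $a$ falls to order one. Suppose that no $A_m$ is an integer. Let $\theta_-<0<\theta_+$ be the memory values adjacent to zero, and let $\theta=\min(\theta_+,-\theta_-)$.

**Theorem 3.** *On any graph, if $zk\le\theta/2$, the curvatures reach a fixed point with every $c_j$ in $I=[\theta_-,\theta_+]$. For every $T_0$,*

$$\sum_{\tau\ge T_0}\frac1N\sum_j{\rm dist}(c_j(\tau),I)\le\frac M\theta\Big(3\mathcal E[\tilde c(T_0)]+\min(T_0,1/\mu_1)\Big). \tag{15}$$

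*Proof.* Let $J_j={\rm int}[c_j-A_\tau]-{\rm int}[-A_\tau]$, so that $c(\tau+1)=c+k\Delta J$. If $J_j\ne0$, then $c_j$ has the same sign as $J_j$, and $|c_j|\ge\theta+|J_j|-1\ge\theta|J_j|$. Since $c$ has zero mean, the increment of $\mathcal E[c]$ is at most

$$-2(c,J)+2zk\|J\|^2\le-\theta\|J\|^2 .$$

Thus $\sum_{\tau\ge T_0}\|J\|^2\le\mathcal E[c(T_0)]/\theta$. Being integer-valued, $J$ eventually vanishes for every pulse, and then all $c_j$ lie in $I$.

Suppose $c_j(\tau)>\theta_+$. The pulse corresponding to $\theta_+$ occurs within the next $M$ steps, and at that moment $|J_j|\ge c_j-\theta_+$. The same reasoning applies below $\theta_-$. Hence

$${\rm dist}(c_j(\tau),I)\le\sum_{s=\tau}^{\tau+M-1}\big(|J_j(s)|+k|(\Delta J)_j(s)|\big).$$

Summing, and using $|J_j|\le J_j^2$, bounds the left side of (15) by $(3M/2\theta)\,\mathcal E[c(T_0)]$. Finally, use $\mathcal E[c]\le2\mathcal E[\tilde c]+2\mathcal E[v]$ and (6). ∎

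Let $\tau_{forget}$ be the first time at which $a\le1$. At that time the right side of (15) is $O(\ell^2/k)$. For long waves this follows from $\mathcal E[\tilde c]\le\|\tilde c\|^2/\mu_1$. For random positions it holds in expectation, by (14) with $s=1$. So in every long window starting at or after $\tau_{forget}$, the mean distance from $I$ tends to zero, and at most two memories carry weight.

For long waves, Theorems 2 and 3 give

$$\tau_{forget}\simeq\frac{L^2}{4\pi^2k}\ln a_0 ,$$

and locate the loss of memory to within any margin large compared with $L^2/k$. This proves the estimate of Ref. [1] for such data. For random positions, with $\sigma$ large and $L^2\ge\sigma^{4/(4+d)}$, the conditions $a=\ell^2$ and $a=1$ give instead

$$\tau_{onset}\asymp\frac{\sigma^{4/(8+d)}}k,\qquad\tau_{forget}\asymp\frac{\sigma^{4/(4+d)}}k .$$

Neither time depends on $L$. These times describe the histogram, not the last particle to stop moving.

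We turn to the accuracy of linearization. The simulations of Ref. [1] always gave $|c-\tilde c|<1$, whereas the analytic bound of Refs. [1,2] grows as $\log L$. Equation (6) with $T_0=0$ shows that the root-mean-square deviation never exceeds $1/2$. The maximum behaves differently.

On the periodic lattice, let $K_n(j)=(k\Delta P^n)_{0j}$. Equation (5) gives

$$v_0(T)=\sum_{s<T}\sum_jK_{T-1-s}(j)\,\varepsilon_j(s),\qquad |v_0(T)|\le B(T):=\tfrac12\sum_{n<T}\sum_j|K_n(j)| . \tag{16}$$

Let $D$ be the supremum of $|c_j(\tau)-\tilde c_j(\tau)|$ over sites, times and initial conditions.

**Theorem 4.** *Fix $d$, $k$ and the pulses, and let $L\to\infty$. If $k$ is transcendental, then*

$$(1-2/N)B(\infty)\le D\le B(\infty),\qquad B(\infty)\ge(1/e-o(1))\ln L .$$

*If $k=\alpha/\beta$ in lowest terms, then $D\ge(1-2/\beta)\,(1/(2e)-o(1))\ln L$.*

*Proof.* Testing $K_n$ against a plane wave gives $\sum_j|K_n(j)|\ge\mu(1-\mu)^n$ for every eigenvalue $\mu$. When $1\ll n\ll L^2$, some eigenvalue has $n\mu=1+o(1)$, so the sum is at least $(1-o(1))/(en)$. This gives the bound on $B(\infty)$. It also gives $B(T)\ge(1/(2e)-o(1))\ln L$ for $T\sim L/2$. It remains to show that the initial data can prescribe the rounding errors in (16).

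Let $k$ be transcendental, and fix $T$. As $x(0)$ ranges over $\mathbb Z^N$, the arrays $(\tilde c_j(s))_{s<T}$, taken modulo one, form a subgroup of a torus. By Kronecker's theorem, its closure is cut out by the integer relations it satisfies. Such a relation consists of integer vectors $m_s$ with

$$\sum_{s<T}k\Delta(1+k\Delta)^sm_s\in\mathbb Z^N .$$

Each entry is an integer polynomial in $k$ without constant term, so it must vanish identically. The top coefficient gives $\Delta^Tm_{T-1}=0$. Thus $m_{T-1}$ is constant and its term drops out. Descending in $s$, every $m_s$ is constant. The closure therefore contains every array whose spatial sums vanish modulo one.

Choose any $\varepsilon^*_j(s)\in(-\frac12,\frac12)$ with $\sum_j\varepsilon_j^*(s)\equiv N(A_s+\frac12)$ modulo one. Let $v^*$ be the corresponding solution of (5). We can make $\tilde c(s)$ arbitrarily close, modulo one, to $A_s+\frac12-\varepsilon^*(s)-v^*(s)$ for all $s<T$. These targets keep $c$ away from the discontinuities of (2). By induction on $s$, the actual $\varepsilon(s)$ is then arbitrarily close to $\varepsilon^*(s)$.

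At each time, take $\varepsilon_j^*(s)$ near $\frac12\,{\rm sgn}\,K_{T-1-s}(j)$ at all sites except one where $|K_{T-1-s}|$ is smallest. Use that site to satisfy the constraint on the sum. Then (16) gives $D\ge(1-2/N)B(T)$ for every $T$.

Now let $k=\alpha/\beta$ and $T={\rm int}[(L-3)/2]$. We fix the errors successively for $s=0,\dots,T-1$. Add $\beta^sX$ to $x(0)$, where $X$ is an integer vector. For $t<s$, this changes $\tilde c(t)$ by the integer vector $\alpha\beta^{s-1-t}\Delta(\beta+\alpha\Delta)^tX$. By induction on $t$, the earlier errors are unchanged. At time $s$, the curvature changes by $\alpha^{s+1}\Delta^{s+1}X/\beta$ modulo one.

The equation $\Delta X=X'$ can be solved in integers on any slab $|j_1|\le R$ with $2R+3\le L$: set two adjacent layers of $X$ to zero and solve outward, layer by layer. Repeating this $s+1$ times prescribes $\Delta^{s+1}X$ on the slab $|j_1|\le T-s$, which contains the support of $K_{T-1-s}$. Since $\alpha$ is invertible modulo $\beta$, each $\varepsilon_j(s)$ on this slab can be placed within $1/\beta$ of either endpoint $\pm\frac12$. Matching the signs in (16) gives $D\ge(1-2/\beta)B(T)$. ∎

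The initial positions in this construction are enormous and finely tuned, so there is no conflict with the simulations. The theorem rules out a size-independent bound valid for all initial data, even at the values $k=10^{-3}$ and $10^{-4}$ used in Ref. [1].

The closest earlier analysis is that of Ref. [2]. For a steady state maintained by phase slips, it expresses the memory held by a particle through that particle's time-averaged velocity. This is the antecedent of our staircase $Q$. Without noise, it constructs the piecewise linear $k\to0$ dynamics of a fixed chain. Equation (4) instead describes the noiseless transient of arbitrarily large systems at finite $k$, and gives the weights of the memories. Single memories were studied earlier in Ref. [4], and transient memories in other materials are reviewed in Ref. [5].

Several of our tools have precedents. The function $F$ is a Fenchel–Young gap, as in the variational principle of Brezis, Ekeland and Nayroles [6], which has been used in homogenization [7]. The decreasing energy in Theorem 3 is of the kind familiar from threshold networks [8]. Sums like $B$ also control rounding errors in load balancing [9].

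Some questions remain. The bounds (4) concern averages over sites and times, and their constants are too large for a quantitative comparison with existing simulations. We have not determined the weights of the two memories that can survive at the fixed point, and Theorem 4 omits irrational algebraic $k$. It would also be useful to know which restrictions on the initial data restore a uniform bound on $|c-\tilde c|$.

---

[1] S. N. Coppersmith, T. C. Jones, L. P. Kadanoff, A. Levine, J. P. McCarten, S. R. Nagel, S. C. Venkataramani, and X. Wu, Phys. Rev. Lett. **78**, 3983 (1997); cond-mat/9606223.

[2] M. L. Povinelli, S. N. Coppersmith, L. P. Kadanoff, S. R. Nagel, and S. C. Venkataramani, Phys. Rev. E **59**, 4970 (1999); cond-mat/9812436.

[3] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007), Sec. 5.

[4] S. N. Coppersmith and P. B. Littlewood, Phys. Rev. B **36**, 311 (1987); C. Tang, K. Wiesenfeld, P. Bak, S. Coppersmith, and P. Littlewood, Phys. Rev. Lett. **58**, 1161 (1987).

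[5] N. C. Keim, J. D. Paulsen, Z. Zeravcic, S. Sastry, and S. R. Nagel, Rev. Mod. Phys. **91**, 035002 (2019).

[6] H. Brezis and I. Ekeland, C. R. Acad. Sci. Paris A **282**, 971 (1976); B. Nayroles, *ibid.* **282**, 1035 (1976).

[7] A. K. Nandakumaran and A. Visintin, arXiv:1410.3376.

[8] E. Goles, F. Fogelman-Soulié, and D. Pellegrin, Discrete Appl. Math. **12**, 261 (1985).

[9] Y. Rabani, A. Sinclair, and R. Wanka, in *Proceedings of the 39th IEEE Symposium on Foundations of Computer Science* (1998), p. 694.
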